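\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathscr G}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\data}{\,|\,Y^N,Z^N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\title{Robustness and breakdown of Bayesian inference\\ for parabolic inverse problems under model error}
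\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of one coefficient of the equation
\[
\partial_tu-\dv(a\nabla u)+b\cdot\nabla u+fu=0\quad\text{on }\T^d\times(0,T),\qquad u(\cdot,0)=u_0,
\]
from $N$ noisy point values of a function that does not solve the equation exactly. The model error is smooth and has a small size $\eps$, which stays fixed as $N\to\infty$. We prove that the behaviour of posteriors based on Gaussian process priors depends on which coefficient is unknown. For the absorption $f$ there is a unique pseudo-true coefficient, at distance $O(\eps)$ from the physical one. The posterior contracts around it at the minimax rate of the correctly specified problem, and a Bernstein--von Mises theorem holds. For a scalar diffusivity $a$ in dimension $d\geq2$, a generic model error causes a posterior error of order at least $\sqrt\eps$, and an arbitrarily weak anisotropy prevents the posterior from converging to any function. For an incompressible drift $b$, an arbitrarily small underestimate of the diffusivity makes the posterior diverge to infinity in $L^2$. Without model error all three problems satisfy the same kind of stability estimate and admit consistent posteriors.
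\end{abstract}

\tableofcontents

\section{Introduction}

A partial differential equation (PDE) used to interpret measurements is an approximation of the system being measured. The medium is not quite isotropic, a constant taken from a table is slightly off, or a weak source has been left out. Such discrepancies do not disappear when more data are collected, and their importance for the estimation of physical parameters is well recognised \cite{BO,KO}. A realistic description of the data in an inverse problem is therefore
\begin{align}\label{eq:data}
Y_i=w(Z_i)+W_i,\qquad i=1,\dots,N,
\end{align}
where the $Z_i$ are design points, the $W_i$ are noise variables, and $w$ is close to the range of the forward map but does not belong to it.

In the Bayesian approach \cite{Stuart} the unknown coefficient is given a Gaussian process prior, and the posterior is computed as if the PDE were exact. When it is exact, this procedure has good frequentist guarantees. A forward Lipschitz estimate and a stability estimate together imply posterior contraction \cite{GN,MNP,Nickl}. For the absorption coefficient of the heat equation, Kekkonen \cite{Kek} proved contraction for rescaled Gaussian priors, identified the minimax rate $N^{-\alpha/(2\alpha+4+d)}$ for $\alpha$-smooth coefficients, and attained it with truncated priors. Later work on this and related models covers uncertainty quantification \cite{KSV,MMV,MNP2} and adaptation \cite{GS,KSV}. Consistency for a flow observed through a passive scalar was shown in \cite{BGK}. In all these results $w$ is an exact solution.

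Much less is known otherwise. Seizilles and Siebel \cite{SS} showed that the usual contraction rates persist in non-linear inverse problems if the error in the forward map tends to zero fast enough with $N$, as can be arranged for numerical errors. For a fixed error, the general theory of misspecified models \cite{Berk,KV,KV2} suggests concentration at a \emph{pseudo-true} parameter, one whose solution is closest to $w$ in $L^2$. To obtain rates this theory needs such a parameter to exist and the misfit to grow quadratically away from it. Both properties are usually derived from convexity or finite dimensionality, and neither is available for a PDE coefficient. Chavent's theory of non-linear least squares \cite{Chavent,CK} derives them from bounds on the size and curvature of the attainable set. A Gaussian prior, however, imposes no bound on the coefficient. Under a fixed model error the likelihood can gain a factor $e^{cN}$ from irregular coefficients, which outweighs the regularisation by the prior on which the proofs in \cite{GN,Kek,MNP} rest.

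In this paper we determine whether the guarantees survive a small fixed model error for each of the three coefficients of a parabolic equation on the torus. The answers differ. If the model error has size $\eps$, the distance between the posterior draws and the physical coefficient behaves as follows as $N\to\infty$.
\begin{center}
\begin{tabular}{lll}
\hline
Unknown & Model error & Posterior error\\
\hline
absorption $f$ & any smooth error & at most $C\eps$\\
diffusivity $a$ & generic smooth error & at least $c\sqrt\eps$\\
 & weak anisotropy & at least $c\sqrt\eps$ from \emph{every} fixed function\\
drift $b$ & generic smooth error, up to sign & at least $c$\\
 & diffusivity underestimated by $\eps$ & tends to infinity\\
\hline
\end{tabular}
\end{center}
For the absorption we prove that the pseudo-true coefficient exists, is unique and is as smooth as the physical one. The posterior from an untruncated rescaled Whittle--Mat\'ern prior contracts around it at the rate $N^{-\alpha/(2\alpha+4+d)}$, and credible intervals for its linear functionals have coverage within $O(\eps)$ of the nominal level. The other two problems obey the same type of stability estimate as the first. Thus the estimates behind the existing consistency theory do not decide whether a posterior can be trusted when the equation is only approximately right.

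The positive results rest on the observation that time independence of $f$ is a quadratic equation for $u$. This gives an exact formula for the component of $u_f-u_{f_*}$ normal to the model at $f_*$. We deduce that this component is $O(\|u_f-u_{f_*}\|_{L^2}^2)$, uniformly over all $f\geq0$, however large or rough. The negative results come from homogenisation: an oscillating diffusivity or drift imitates terms that are missing from the model. It is classical that this effect can destroy the existence of minimisers in control and identification problems \cite{KoV,Murat}. Our contribution here is to quantify its effect on the posterior for arbitrarily small smooth errors. The reverse situation, with multiscale data and a homogenised model, is treated in \cite{NPS}. Other mechanisms for the failure of misspecified posteriors appear in \cite{GvO,OSS}.

Section \ref{sec:setup} describes the setting, Section \ref{sec:results} states the theorems, and Section \ref{sec:proofs} contains the proofs.

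\section{A statistical inverse problem with model error}\label{sec:setup}

\subsection{Function spaces and solution operators}

Let $\T^d=\R^d/\mathbb Z^d$, let $0<T<\infty$ and $Q=\T^d\times(0,T)$, and let $\mu$ be the uniform probability measure on $Q$. The norm and inner product of $L^2(Q,\mu)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\iint$ is the integral against $\mu$. The time average of $g$ is $\av(g)=T^{-1}\int_0^Tg(\cdot,t)\,dt$. The spaces $L^q$, $C^k$ and $H^s$ are taken over $\T^d$, and $L^2H^s$ means $L^2(0,T;H^s)$. The standard basis of $\R^d$ is $\ee_1,\dots,\ee_d$.

Let $(\phi_k,\lambda_k)$ be real orthonormal eigenpairs of $1-\Delta$. We norm $H^s$ by $\|F\|_{H^s}^2=\sum_k\lambda_k^sF_k^2$, where $F=\sum_k F_k\phi_k$. The projection onto the span of the $\phi_k$ with $\lambda_k\leq J^2$ is $P_J$. Its rank is at most $CJ^d$ for $J\geq1$.

Throughout, $\alpha$ is an integer with
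\begin{align}\label{eq:alpha}
\alpha>2+d/2,\qquad \alpha>3d/2-2.
\end{align}
The second inequality follows from the first if $d\leq4$. The space $H^\alpha$ is an algebra and embeds in $C^2$. We put
\[
\X^s=L^2(0,T;H^{s+2})\cap H^1(0,T;H^s)\subset C([0,T];H^{s+1}),\qquad \X=\X^\alpha .
\]

Fix $u_0\in C^\infty(\T^d)$ with $u_0>0$. For $0\leq f\in L^\infty$ let $S_f=-\Delta+f$ and $u_f=e^{-tS_f}u_0$, so that
\begin{align}\label{eq:heat}
\partial_tu_f-\Delta u_f+fu_f=0,\qquad u_f(\cdot,0)=u_0 .
\end{align}
By the maximum principle $e^{-T\|f\|_\infty}\min u_0\leq u_f\leq\max u_0$. We denote by $V_f\zeta$ the solution of $y_t+S_fy=\zeta$, $y(0)=0$. The operator $V_f$ has norm at most $T$ on every $L^q(Q)$. Its adjoint gives the solution $p=V_f^*\zeta$ of $-p_t+S_fp=\zeta$, $p(T)=0$.

By standard parabolic regularity \cite{LM}, for $f\in H^\alpha$ and integers $0\leq s\leq\alpha$ the map
\begin{align}\label{eq:iso}
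\X^s\to L^2H^s\times H^{s+1},\qquad y\mapsto(y_t+S_fy,\;y(0))
\end{align}
is an isomorphism. It is affine in $f$, so its inverse depends smoothly on $f\in H^\alpha$. The inverse is bounded uniformly on bounded sets of $f$. The function $\partial_tu_f$ solves the same equation as $u_f$, with initial value $-S_fu_0\in H^\alpha$. Hence $u_f\in\X$ and $\partial_tu_f\in\X^{\alpha-1}$ depend smoothly on $f\in H^\alpha$.

\subsection{The measurement model and the posterior}

The pairs $(Y_i,Z_i)$ in \eqref{eq:data} are i.i.d., $Z_i\sim\mu$, and $w$ is bounded. The noise satisfies $\E(e^{\lambda W_i}|Z_i)\leq e^{C\lambda^2}$ for some $C$ and all $\lambda\in\R$. In particular $\E(W_i|Z_i)=0$. We write $P$ for the law of the data.

The statistician assumes that $w$ solves the PDE and that the noise is $\Nn(0,\sigma^2)$, for some fixed $\sigma>0$. Given a forward map $\G$ and a prior $\Pi_N$, the posterior is
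\[
\Pi_N(dF\data)\propto e^{\ell_N(\G(F))}\,\Pi_N(dF),\qquad
\ell_N(u)=-\frac1{2\sigma^2}\sum_{i=1}^N(Y_i-u(Z_i))^2 .
\]
As in \cite{GN,Kek}, positivity is enforced by a link function. This is a smooth bijection $\Phi:\R\to(f_{\min},\infty)$, with $0<f_{\min}<1$, such that $\Phi'>0$ and all derivatives of positive order are bounded. In the absorption problem $f=\Phi\circ F$ and $\G(F)=u_f$.

The priors are the laws of $\tau_NF'$, where $\tau_N>0$ and
\begin{align}\label{eq:prior}
F'=\sum_k\lambda_k^{-\alpha/2}g_k\phi_k,\qquad g_k\overset{\rm iid}{\sim}\Nn(0,1),
\end{align}
is the periodic Whittle--Mat\'ern process. Its reproducing kernel Hilbert space (RKHS) is $H^\alpha$ and its paths lie in $C^2$. The facts on Gaussian measures and on the metric entropy of Sobolev balls that we use can be found in \cite[Chapters 2 and 4]{GiN}.

\section{Posterior behaviour under model error}\label{sec:results}

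\subsection{Unknown absorption}

Let $f_0\in H^\alpha$, with $f_0>f_{\min}$, be the physical coefficient. We measure the model error by
\[
\eps=\|w-u_{f_0}\|_{\X}.
\]
No structure is imposed on this error. For example, suppose that the true equation differs from \eqref{eq:heat} by a small smooth source, a small smooth change of $u_0$, or a differential operator in $x$ of order at most two with small smooth coefficients. Then $\eps$ is small by \eqref{eq:iso}. This covers a wrong or anisotropic diffusivity, a neglected drift, and an absorption that varies slightly in time.

Our first theorem says that $w$ can be projected onto the model almost as if the model were a linear space.

\begin{theorem}\label{thm:proj}
There are $\eps_0,C>0$ with $C\eps_0\leq1/2$, depending only on $f_0,f_{\min},u_0,T,d,\alpha$, with the following property. If $\eps\leq\eps_0$, there is $f_*\in H^\alpha$ with $f_*>f_{\min}$ and $\|f_*-f_0\|_{H^\alpha}\leq C\eps$ such that, for all $0\leq f\in L^\infty$,
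\begin{align}\label{eq:pyth}
\Big|\,\|w-u_f\|^2-\|w-u_{f_*}\|^2-\|u_f-u_{f_*}\|^2\Big|\leq C\eps\,\|u_f-u_{f_*}\|^2 .
\end{align}
In particular $f_*$ is the unique minimiser of $\Jj(f)=\frac12\|w-u_f\|^2$ over all such $f$.
\end{theorem}

Write $u_*=u_{f_*}$ and $\delta_N=N^{-(\alpha+2)/(2\alpha+4+d)}$. We use the rescaling of \cite{Kek}.

\begin{theorem}\label{thm:rate}
Let $\eps\leq\eps_0$ and $\tau_N=N^{-d/(4\alpha+8+2d)}$. For every $D>0$ there is $L>0$ such that each of the events
\[
\|u_f-u_*\|>L\delta_N,\qquad \|F\|_{C^2}>L,\qquad \|f-f_*\|_{L^2}>LN^{-\frac{\alpha}{2\alpha+4+d}}
\]
has posterior probability $O_P(e^{-DN\delta_N^2})$. The posterior mean $\bar F_N$ satisfies
\[
\|\Phi\circ\bar F_N-f_*\|_{L^2}=O_P\big(N^{-\frac{\alpha}{2\alpha+4+d}}\big).
\]
\end{theorem}

This is the rate shown in \cite{Kek} to be minimax without model error. Interpolation between $L^2$ and $C^2$ also gives
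\[
\Pi_N\big(\|f-f_0\|_\infty\leq C'\eps+\eta\data\big)\to1
\]
in probability, for a constant $C'$ and every $\eta>0$. The order $\eps$ cannot be improved, since $w$ may be the solution for another coefficient.

We turn to uncertainty quantification. The extra smoothness assumed below holds if the hypotheses of Theorem \ref{thm:proj} are also satisfied with $\alpha+2$ in place of $\alpha$.

\begin{theorem}\label{thm:bvm}
In the setting of Theorem \ref{thm:rate}, assume $f_*\in H^{\alpha+2}$ and let $0\neq\psi\in C^\infty(\T^d)$. There is a unique $k\in H^\alpha$ such that $\Jj''(f_*)[k,h]=\int\psi h$ for all $h\in H^\alpha$. Put $\dot u=-V_{f_*}(ku_*)$ and
\[
v=\int\psi k,\qquad v_*=\E\big[(Y_1-u_*(Z_1))^2\dot u(Z_1)^2\big],\qquad
\hat\Psi_N=\int\psi f_*+\frac1N\sum_{i=1}^N(Y_i-u_*(Z_i))\dot u(Z_i).
\]
Then $v>0$, the posterior law of $\sqrt N(\int\psi f-\hat\Psi_N)$ converges weakly in probability to $\Nn(0,\sigma^2v)$, and $\sqrt N(\hat\Psi_N-\int\psi f_*)$ converges in law to $\Nn(0,v_*)$.

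If $\E(W_1^2|Z_1)=\sigma^2$, the equal-tailed credible interval of level $1-\gamma$ contains $\int\psi f_*$ with limiting probability $1-\gamma+O(\eps)$. The implied constant does not depend on $\psi$.
\end{theorem}

The coverage statement concerns $f_*$, which in general differs from $f_0$. We make no claim for large or rough model errors, or for domains with boundary.

\subsection{Unknown diffusivity or drift}

Now let $d\geq2$. Fix smooth $f_0,a_0>f_{\min}$ and a smooth divergence-free field $b_0$. For a matrix field $A$ with positive definite symmetric part, let $u[A,b]$ solve
\[
L_{A,b}\,u:=u_t-\dv(A\nabla u)+b\cdot\nabla u+f_0u=0,\qquad u(\cdot,0)=u_0 .
\]
Put $U=u[a_0I,b_0]$. We consider two inverse problems, in each of which the other coefficients are known.
\begin{itemize}
\item[(A)] The unknown is $a=\Phi\circ F$, and $\G(F)=u[aI,b_0]$. The process $F'$ is \eqref{eq:prior}.
\item[(B)] The unknown is the divergence-free field $b=F$, and $\G(F)=u[a_0I,b]$. The process $F'$ is the Leray projection of $d$ independent copies of \eqref{eq:prior}.
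\end{itemize}
The prior is the law of $\tau_NF'$ for any $\tau_N\leq1$ with $N\tau_N^2\to\infty$. This includes the fixed prior and the usual rescalings. If $a_0=1$ and $b_0=0$ then $U=u_{f_0}$, so all three problems can be posed for the same data.

We assume that the experiment is informative about $a$ and $b$.

\begin{condition}\label{con:jet}
For each $x\in\T^d$ the functions $t\mapsto\partial_iU(x,t)$, $1\leq i\leq d$, and $t\mapsto\partial_i\partial_jU(x,t)$, $1\leq i\leq j\leq d$, are linearly independent on $(0,T)$.
\end{condition}

For an example, take $a_0=1$, $b_0=0$, $f_0$ constant and
\[
u_0(x)=C+\sum_{i\leq j}g\big(2\pi n_{ij}(x_i+x_j)\big),\qquad g(y)=\sin y+\sin2y+\cos3y .
\]
Choose the positive integers $n_{ij}$ so that all the trigonometric terms have different eigenvalues, and $C$ so that $u_0>0$. The condition then asks that the first and second derivatives of these terms span $\R^d\times\mathrm{Sym}_d$ at each point. The pairs of first and second derivatives of $\sin y$ and $\sin2y$ have determinant $-2\sin y\,(1+2\cos^2y)$. Where this vanishes, the pairs for $\sin y$ and $\cos 3y$ are independent. So the span contains $(\xi,0)$ and $(0,\xi\otimes\xi)$ for every $\xi=\ee_i+\ee_j$, which suffices.

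Without model error both problems behave well. The following stability estimates have the same form as the one for the absorption in \cite{Kek}, since $\X^0=H^{2,1}(Q)$.

\begin{proposition}\label{prop:well}
Under Condition \ref{con:jet}, for coefficients in $C^1$,
\[
\|a-a_0\|_{L^2}\lesssim(1+\|a\|_{C^1})\|u[aI,b_0]-U\|_{\X^0},\qquad
\|b-b_0\|_{L^2}\lesssim(1+\|b\|_\infty)\|u[a_0I,b]-U\|_{\X^0}.
\]
If $w=U$, the noise is $\Nn(0,\sigma^2)$ and independent of the design, and $\tau_N=N^{-1/4}$, then the posteriors in (A) and (B) are consistent in $C^1$.
\end{proposition}

A small model error changes this. In the next two theorems all limits are in probability, as $N\to\infty$ with $\eps$ fixed.

\begin{theorem}\label{thm:generic}
Assume Condition \ref{con:jet} and let $d<q\leq\infty$. For each of (A) and (B) there is a closed subspace $\mathcal Z\subset L^2(Q)$, whose intersection with $C^\infty(\overline Q)$ has infinite codimension in $C^\infty(\overline Q)$, with the following property. For every $\rho\in C^\infty(\overline Q)\setminus\mathcal Z$ there is $c>0$ such that, for all sufficiently small $\eps>0$:
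\begin{itemize}
\item[(A)] If $w=U+\eps\rho$, then $\Pi_N\big(\|a-a_0\|_{L^q}\geq c\sqrt\eps\data\big)\to1$.
\item[(B)] If $w=U\pm\eps\rho$, with a suitable sign depending only on $\rho$, then
\[
\Pi_N\big(\|b-b_0\|_{L^q}\geq c\data\big)\to1 .
\]
\end{itemize}
\end{theorem}

For two simple physical errors the posterior has no limit at all.

\begin{theorem}\label{thm:break}
Assume Condition \ref{con:jet}. There is $c>0$ such that, for all sufficiently small $\eps>0$:
\begin{itemize}
\item[(A)] If $w=u[a_0(I-\eps\,\ee_1\otimes\ee_1),b_0]$, then for every $g\in L^2$
\[
\Pi_N\big(\|a-g\|_{L^2}\leq c\sqrt\eps\data\big)\to0 .
\]
\item[(B)] If $w=w_\eps:=u[(a_0+\eps)I,b_0]$, then for every $R<\infty$
\[
\Pi_N\big(\|b\|_{L^2}\leq R\data\big)\to0 .
\]
More generally, if $\eta>0$ and $\|w-w_\eps\|\leq\eta\eps$, then $\Pi_N(\|b\|_{L^2}\geq c/\eta-1\data)\to1$.
\end{itemize}
\end{theorem}

In both examples $w-U=O(\eps)$ in every $C^k(\overline Q)$. When $a_0=1$ and $b_0=0$, Theorem \ref{thm:rate} shows that the same data are harmless for the recovery of $f$.

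\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the main results}

We state each auxiliary proposition where it is first needed and prove it in Section \ref{sec:props}. The central estimate is the following bound on the curvature of the model. Its hypothesis says that $r$ is orthogonal to all tangent vectors $-V_{f_*}(hu_{f_*})$.

\begin{proposition}\label{prop:curv}
Let $0\leq f_*\in H^\alpha$ with $\|f_*\|_{H^\alpha}\leq B$, and let $r\in\X$ satisfy $\av(u_{f_*}V_{f_*}^*r)=0$. Then for all $0\leq f\in L^\infty$
\[
|\langle r,u_f-u_{f_*}\rangle|\leq C\|r\|_\X\,\|u_f-u_{f_*}\|^2,
\]
where $C$ depends only on $B,u_0,T,d,\alpha$.
\end{proposition}

\begin{proposition}\label{prop:lip}
For $f_*$ as in Proposition \ref{prop:curv} and nonnegative $f,f_1,f_2\in L^\infty$,
\begin{align}
\|f-f_*\|_{H^{-2}}&\lesssim(1+\|f\|_\infty)\,\|u_f-u_{f_*}\|,\label{eq:stab}\\
\|u_{f_1}-u_{f_2}\|&\lesssim(1+\|f_1\|_\infty+\|f_2\|_\infty)\,\|f_1-f_2\|_{H^{-2}}.\label{eq:fwd}
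\end{align}
In the absorption problem,
\begin{align}\label{eq:fwdF}
\|\G(F_1)-\G(F_2)\|\lesssim(1+\|F_1\|_{C^2}+\|F_2\|_{C^2})^3\,\|F_1-F_2\|_{H^{-2}} .
\end{align}
\end{proposition}

The derivative of the misfit is $\Jj'(f)[h]=\int hE(f,w)$, where
\[
E(f,w)=\av\big(u_f\,V_f^*(w-u_f)\big).
\]

\begin{proposition}\label{prop:normal}
If $\eps=\|w-u_{f_0}\|_\X$ is small enough, there is $f_*\in H^\alpha$ with $E(f_*,w)=0$ and $\|f_*-f_0\|_{H^\alpha}\lesssim\eps$. If moreover $f_*\in H^{\alpha+2}$, then for each smooth $\psi$ the equation $\partial_fE(f_*,w)[k]=\psi$ has a unique solution $k\in H^\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Take $f_*$ from Proposition \ref{prop:normal} and put $r=w-u_{f_*}$. For small $\eps$ we have $f_*>f_{\min}$ and $\|r\|_\X\lesssim\eps$. The left side of \eqref{eq:pyth} equals $2|\langle r,u_f-u_{f_*}\rangle|$, so Proposition \ref{prop:curv} gives \eqref{eq:pyth}. Any minimiser therefore has $u_f=u_{f_*}$, and then $f=f_*$ by \eqref{eq:stab}.
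\end{proof}

The statistical arguments use the following bounds. Let $\mathcal U$ be the set of measurable functions on $Q$ bounded by $\|u_0\|_\infty$. By the maximum principle it contains the range of $\G$ in all three problems. For $u,\bar u\in\mathcal U$ put $\Dd(u)=\|w-u\|^2/(2\sigma^2)$ and write
\[
\ell_N(u)-\ell_N(\bar u)=-N\big(\Dd(u)-\Dd(\bar u)\big)+\xi(u,\bar u),\qquad
I_{\bar u}(B)=\int_Be^{\ell_N(\G(F))-\ell_N(\bar u)}\,\Pi_N(dF).
\]
The variable $\xi(u,\bar u)$ is centred. The posterior probability of $B$ is $I_{\bar u}(B)/I_{\bar u}$, where $I_{\bar u}$ is the integral over the whole parameter space.

\begin{proposition}\label{prop:lik}
There is $C_0>0$ such that the following hold for all $u,\bar u\in\mathcal U$ and all measurable sets $B$ on which $\|\G(F)-\bar u\|\leq R$.
\begin{itemize}
\item[(i)] $\E e^{\lambda\xi(u,\bar u)}\leq\exp(C_0\lambda^2N\|u-\bar u\|^2)$ for $|\lambda|\leq2$.
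\item[(ii)] If $x>0$ and $\Dd(\G(F))-\Dd(\bar u)\leq x$ on $B$, then $I_{\bar u}(B)\geq\Pi_N(B)e^{-2Nx}$ with probability at least $1-2C_0R^2/(Nx^2)$.
\item[(iii)] For each $0<\kappa\leq C_0$ there is $c=c(\kappa,C_0)>0$ with the following property. Suppose that $\Dd(\G(F))-\Dd(\bar u)\geq4\kappa R^2$ on $B$, and that $B$ has a measurable partition $B_0,\dots,B_n$ with
\[
\Pi_N(B_0)\leq e^{-C_0NR^2},\qquad n\leq e^{cNR^2},\qquad \operatorname{diam}\G(B_l)\leq cR\quad(1\leq l\leq n).
\]
Then $I_{\bar u}(B)\leq e^{-\kappa NR^2}$ with probability at least $1-3e^{-cNR^2}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $K=N^{1/(2\alpha+4+d)}$, so that $\delta_N=K^{-\alpha-2}$ and $N\delta_N^2=\tau_N^{-2}=K^d$. Let $F_*=\Phi^{-1}\circ f_*\in H^\alpha$. By Theorem \ref{thm:proj}, for every $F$,
\begin{align}\label{eq:growth}
\frac{\|\G(F)-u_*\|^2}{4\sigma^2}\leq\Dd(\G(F))-\Dd(u_*)\leq\frac{\|\G(F)-u_*\|^2}{\sigma^2}.
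\end{align}
For $J\geq K$ define
\[
|F|_J=\max\big\{\|F\|_{C^2},\ \|P_JF\|_{H^\alpha},\ J^\alpha\|F-P_JF\|_{L^2}\big\}.
\]
We have $|F|_J\lesssim\|F\|_{H^\alpha}$ and $\E|F'|_J\lesssim J^{d/2}$. Gaussian concentration therefore gives
\begin{align}\label{eq:conc}
\Pi_N(|F|_J>x)\leq e^{-cx^2K^d}\qquad\text{for }x\geq C(J/K)^{d/2}.
\end{align}

1. \emph{The normalising constant.} Consider the event that $|g_k|\leq(\lambda_k/K^2)^{(\alpha+2)/2}$ whenever $\lambda_k\leq K^2$. Its probability is at least $e^{-CK^d}$, because $\sum_{\lambda_k\leq K^2}(1+\log(K^2/\lambda_k))\lesssim K^d$. On this event $\|P_KF\|_{H^{-2}}\lesssim\delta_N$ and $\|P_KF\|_{H^\alpha}\lesssim1$. By Markov's inequality the independent remainder $F-P_KF$ has $H^{-2}$-norm $O(\delta_N)$ and $C^2$-norm $O(1)$ with probability at least $1/2$. A shift by $F_*$ reduces the mass of a symmetric set by at most the factor $\exp(-K^d\|F_*\|_{H^\alpha}^2/2)$. With \eqref{eq:fwdF} we obtain
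\[
\Pi_N\big(\|\G(F)-u_*\|\leq C\delta_N\big)\geq e^{-CK^d}.
\]
By \eqref{eq:growth} and Proposition \ref{prop:lik}(ii), there is $C_1$ such that
\begin{align}\label{eq:evidence}
P\big(I_{u_*}\geq e^{-C_1K^d}\big)\to1 .
\end{align}

2. \emph{Contraction of the solution.} The likelihood ratio need not have mean one, so a single sieve does not suffice. We use a different sieve on each shell around $u_*$. Slicing is also used in \cite{KV,SS}. By \eqref{eq:alpha} we can choose $3/(\alpha+2)<\theta<2/d$. For $j\geq1$ put
\[
B^j=\{j\delta_N<\|\G(F)-u_*\|\leq2j\delta_N\},\qquad R=2j\delta_N,\qquad J=j^\theta K .
\]
By \eqref{eq:growth}, the first hypothesis of Proposition \ref{prop:lik}(iii) holds on $B^j$ with $\kappa=\min\{C_0,1/(16\sigma^2)\}$. Let $B_0=B^j\cap\{|F|_J>Mj\}$. Since $(J/K)^{d/2}\leq j$, \eqref{eq:conc} gives $\Pi_N(B_0)\leq e^{-C_0NR^2}$ for some $M\geq1$ independent of $j$ and $N$.

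The unit ball of $H^\alpha$ can be covered by $e^{CJ^d}$ balls of radius $J^{-\alpha-2}$ in $H^{-2}$. Hence $B^j\setminus B_0$ splits into at most $\exp(Cj^{\theta d}K^d)$ sets of $H^{-2}$-diameter at most $4MjJ^{-\alpha-2}$. By \eqref{eq:fwdF} their images have diameter at most $CM^4j^{4-\theta(\alpha+2)}\delta_N$. As $\theta d<2$ and $\theta(\alpha+2)>3$, the remaining hypotheses of (iii) hold for all $j$ larger than a constant independent of $N$. Thus $I_{u_*}(B^j)\leq e^{-4\kappa j^2K^d}$, except on an event of probability $3e^{-4cj^2K^d}$. We sum over $j=2^mL$, $m\geq0$, and use \eqref{eq:evidence}. For large $L$ this yields
\[
\Pi_N\big(\|\G(F)-u_*\|>L\delta_N\data\big)=O_P(e^{-DK^d}).
\]

3. \emph{Rare events.} Let $\mathcal E$ be a measurable set of pairs $(F,\text{data})$ on which $\|\G(F)-u_*\|\leq L\delta_N$. By the Cauchy--Schwarz inequality, \eqref{eq:growth} and Proposition \ref{prop:lik}(i),
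\[
\E\int1_{\mathcal E}\,e^{\ell_N(\G(F))-\ell_N(u_*)}\,\Pi_N(dF)\leq(\Pi_N\otimes P)(\mathcal E)^{1/2}\,e^{2C_0L^2K^d}.
\]
In view of \eqref{eq:evidence}, there is $C_2$ such that
\begin{align}\label{eq:rare}
(\Pi_N\otimes P)(\mathcal E)\leq e^{-C_2K^d}\quad\Longrightarrow\quad\Pi_N(\mathcal E\data)=O_P(e^{-DK^d}).
\end{align}
Together with \eqref{eq:conc} this shows that, for large $M'$, the complement of
\[
\mathcal A_N=\{\|\G(F)-u_*\|\leq L\delta_N,\ |F|_K\leq M'\}
\]
has posterior probability $O_P(e^{-DK^d})$.

4. \emph{Contraction of the coefficient.} We combine stability in a weak norm with a frequency cut-off, as is done for truncated priors in \cite{GS}. Let $F\in\mathcal A_N$. By \eqref{eq:stab}, $\|f-f_*\|_{H^{-2}}\lesssim\delta_N$. The function $g=\Phi\circ P_KF$ is bounded in $H^\alpha$, and $\|f-g\|_{L^2}\lesssim K^{-\alpha}$. Therefore
\[
\|f-f_*\|_{L^2}\leq K^2\|f-f_*\|_{H^{-2}}+\|f-g\|_{L^2}+K^{-\alpha}\|g-f_*\|_{H^\alpha}\lesssim K^{-\alpha}.
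\]
After enlarging $L$, this proves the three posterior bounds. Since $F$ is uniformly bounded on $\mathcal A_N$, we also have $\|F-F_*\|_{L^2}\lesssim K^{-\alpha}$ there.

5. \emph{The posterior mean.} Split the posterior expectation of $\|F-F_*\|_{L^2}$ into three parts. The set $\mathcal A_N$ contributes $O(K^{-\alpha})$. The set $\mathcal A_N^c\cap\{\|F\|_{L^2}\leq\sqrt N\}$ contributes $O_P(\sqrt Ne^{-DK^d})$. The likelihood ratio has mean at most $e^{CN}$, so by \eqref{eq:conc} and \eqref{eq:evidence} the rest contributes $O_P(e^{CN-cNK^d})$. Hence $\|\bar F_N-F_*\|_{L^2}=O_P(K^{-\alpha})$, and $\Phi$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
Proposition \ref{prop:normal} gives $k$. Since $k\neq0$, also $\dot u\neq0$. Taking $f=f_*+sk$ in \eqref{eq:pyth} and letting $s\to0$ yields
\begin{align}\label{eq:v}
\big|v-\|\dot u\|^2\big|\leq C\eps\|\dot u\|^2 ,
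\end{align}
so $v>0$. The variables $(Y_i-u_*(Z_i))\dot u(Z_i)$ have mean $\langle w-u_*,\dot u\rangle=0$. By the central limit theorem, $\Gamma_N:=\sqrt N(\hat\Psi_N-\int\psi f_*)$ converges in law to $\Nn(0,v_*)$.

We shift the posterior in the least favourable direction, following \cite{CR,MNP2}. Put
\[
H=k/\Phi'(F_*)\in H^\alpha,\qquad\tilde\psi=\psi\,\Phi'(F_*),\qquad X_N(F)=\sqrt N\int\tilde\psi\,(F-F_*)-\Gamma_N .
\]
By \eqref{eq:alpha}, $\sqrt NK^{-2\alpha}\to0$. So $X_N$ differs from $\sqrt N(\int\psi f-\hat\Psi_N)$ by $o(1)$ on $\mathcal A_N$, and it is enough to study $X_N$.

Fix $t\neq0$ and let $s=t/\sqrt N$. Then $X_N(F+sH)=X_N(F)+tv$. By the Cameron--Martin theorem, the image of the posterior under $F\mapsto F+sH$ has density $e^{\Lambda_t}$ with respect to the posterior, where
\[
\Lambda_t(F)=\ell_N(\G(F-sH))-\ell_N(\G(F))+sK^d(F,H)_{H^\alpha}-\tfrac12s^2K^d\|H\|_{H^\alpha}^2 .
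\]
Here $(F,H)_{H^\alpha}$ is defined almost surely and has prior law $\Nn(0,K^{-d}\|H\|^2_{H^\alpha})$. We claim that for every $\eta>0$
\begin{align}\label{eq:lan}
\Pi_N\big(|\sigma^2\Lambda_t-tX_N+t^2v/2|>\eta\data\big)\to0\quad\text{in probability}.
\end{align}

By \eqref{eq:rare}, $(F,H)_{H^\alpha}$ is bounded with posterior probability tending to one. As $K^d/\sqrt N\to0$, the last two terms of $\Lambda_t$ are negligible. We split the likelihood difference into its mean and its centred part.

The $m$-th derivative of $f\mapsto u_f$ is a sum of terms $\pm V_f(h_1V_f(h_2\cdots V_f(h_mu_f)))$. H\"older's inequality and the chain rule give, uniformly in $F$,
\begin{align}\label{eq:multi}
\|\G^{(m)}(F)[h_1,\dots,h_m]\|_{L^q(Q)}\lesssim\prod_i\|h_i\|_{L^{q_i}},\qquad\frac1q=\sum_i\frac1{q_i}\leq1 .
\end{align}
So the third derivative of $\tilde\Jj(F)=\Jj(\Phi\circ F)$ is bounded on $L^2\times L^2\times L^\infty$. Since $\Jj'(f_*)=0$, Taylor's formula gives
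\[
\tilde\Jj'(F)[H]=\int\tilde\psi\,(F-F_*)+O(\|F-F_*\|_{L^2}^2).
\]
Uniformly on $\mathcal A_N$, the mean of $\sigma^2(\ell_N(\G(F-sH))-\ell_N(\G(F)))$ is thus
\[
N\int_0^s\tilde\Jj'(F-s'H)[H]\,ds'=t\sqrt N\int\tilde\psi\,(F-F_*)-\frac{t^2v}2+o(1).
\]

Let $m_F(y,z)=(y-\G(F)(z))\,\G'(F)[H](z)$. The centred part equals
\[
-t\Gamma_N-s\sum_{i=1}^N\big(\zeta_F(Y_i,Z_i)-\E\zeta_F\big),\qquad\zeta_F=\frac1s\int_0^s(m_{F-s'H}-m_{F_*})\,ds' .
\]
For $F\in\mathcal A_N$, \eqref{eq:multi} shows that $|\zeta_F(Y_i,Z_i)|\leq(1+|W_i|)\gamma_F(Z_i)$, with $\|\gamma_F\|_\infty\lesssim1$ and $\|\gamma_F\|\lesssim K^{-\alpha}$. Apply the moment bound \eqref{eq:mgf} below with $\lambda=\pm\omega K^d/\sqrt N$. For each fixed $F\in\mathcal A_N$ and large $N$,
\[
P\Big(\Big|s\sum_i(\zeta_F(Y_i,Z_i)-\E\zeta_F)\Big|>\eta\Big)\leq2\exp\big(-\omega\eta K^d/|t|+C\omega^2K^{2d-2\alpha}\big).
\]
If $\omega$ is large, this is eventually less than $e^{-C_2K^d}$, because $2\alpha>d$. Now \eqref{eq:rare} proves \eqref{eq:lan}.

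Every subsequence has a further subsequence along which \eqref{eq:lan} holds almost surely for all rational $t$ and $\eta$. Fix such a realisation of the data. As $e^{\Lambda_{\pm1}}$ has posterior mean one, Markov's inequality and \eqref{eq:lan} show that the posterior laws of $X_N$ are tight. Let $\nu$ be a limit point and $g\geq0$ a continuous function of compact support. The posterior means of $g(X_N+tv)$ and $g(X_N)e^{\Lambda_t}$ agree, so
\[
\int g(x+tv)\,\nu(dx)\geq\int g(x)\,e^{(tx-t^2v/2)/\sigma^2}\,\nu(dx),\qquad t\in\mathbb Q .
\]
Equivalently, the measure $e^{x^2/(2\sigma^2v)}\nu(dx)$ is dominated by its translate by $tv$. Using both $t$ and $-t$, we see that it is translation invariant. Hence $\nu=\Nn(0,\sigma^2v)$.

Finally, suppose $\E(W_1^2|Z_1)=\sigma^2$. Then $v_*=\sigma^2\|\dot u\|^2+\|(w-u_*)\dot u\|^2$, and $\|w-u_*\|_\infty\lesssim\eps$. By \eqref{eq:v}, $\sigma^2v/v_*=1+O(\eps)$ uniformly in $\psi$. The limiting coverage is the probability that a standard normal variable has modulus at most $z_{1-\gamma/2}(\sigma^2v/v_*)^{1/2}$, where $z_{1-\gamma/2}$ is the normal quantile. This equals $1-\gamma+O(\eps)$.
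\end{proof}

We now treat problems (A) and (B). In each of them let $\Mm$ be the closure in $L^2(Q)$ of $\{\G(F):F\text{ smooth}\}$. The first proposition is a version of Berk's theorem \cite{Berk}. The second shows that $\Mm$ contains solutions of equations outside the model.

\begin{proposition}\label{prop:berk}
For every bounded $w$ and every $\eta>0$, in probability,
\[
\Pi_N\big(\|w-\G(F)\|\leq\dist(w,\Mm)+\eta\data\big)\to1 .
\]
\end{proposition}

\begin{proposition}\label{prop:lam}
Let $a,\chi,\chi_1,\dots,\chi_d$ be smooth functions and $b$ a smooth divergence-free field.
\begin{itemize}
\item[(A)] If $a>0$ and $a(1-\sqrt2|\chi|)>f_{\min}$, then $u[a(I-\chi^2\ee_i\otimes\ee_i),b_0]\in\Mm$ for each $i$.
\item[(B)] We have $u[a_0I+\sum_i\chi_i^2\,\ee_i\otimes\ee_i,\,b]\in\Mm$.
\end{itemize}
\end{proposition}

We also need test functions that detect the missing terms. For smooth $V$ let $\mathbf j_V$ be the column vector of its derivatives listed in Condition \ref{con:jet}. Choose $0\leq\omega\in C_c^\infty(0,T)$ such that $G_V=\av(\omega\,\mathbf j_V\mathbf j_V^{\top})$ is positive definite on $\T^d$ for $V=U$. The same then holds for $V$ near $U$ in $C^4(\overline Q)$. Given a constant symmetric matrix $\Theta$, put
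\[
p_{V,\Theta}=\omega\,\mathbf j_V^\top G_V^{-1}\big(0,(\Theta_{ij})_{i\leq j}\big)^\top .
\]
This function vanishes near $t=0$ and $t=T$, and it is bounded in $C^2(\overline Q)$ uniformly for $V$ near $U$. It satisfies $\av(p_{V,\Theta}\nabla V)=0$ and $\av(p_{V,\Theta}\nabla^2V)=\Theta$. For all time-independent vector fields $h$ and $C^1$ matrix fields $B$ we therefore have
\begin{align}\label{eq:test}
\av(p_{V,\Theta}\,h\cdot\nabla V)=0,\qquad\av\big(p_{V,\Theta}\dv(B\nabla V)\big)=\operatorname{tr}(\Theta B).
\end{align}
Let $\Theta_0=\ee_1\otimes\ee_1-\ee_2\otimes\ee_2$, which has trace zero.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Write $L_0=L_{a_0I,b_0}$, and let $L_0^{-1}$ be its inverse with zero initial value. The derivative of $u[A,b]$ at $(a_0I,b_0)$ in the direction $(B,h)$ is $L_0^{-1}(\dv(B\nabla U)-h\cdot\nabla U)$. Let $\mathcal T$ be the closed tangent space of the model. In (A) it is the closure of the functions $L_0^{-1}\dv(h\nabla U)$ with $h$ smooth and scalar. In (B) it is the closure of the functions $L_0^{-1}(h\cdot\nabla U)$ with $h$ smooth and divergence-free. Let $\rho^\perp$ be the projection of $\rho$ onto $\mathcal T^\perp$, and set
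\[
y_{i,\zeta}=L_0^{-1}\partial_i(\zeta^2\partial_iU),\qquad
\mathcal Z=\{\rho:\langle\rho^\perp,y_{i,\zeta}\rangle=0\text{ for all }i\text{ and all }\zeta\in C^\infty(\T^d)\}.
\]
For $\chi\in C^\infty(\T^d)$ put $n_\chi=L_0^*(\chi\,p_{U,\Theta_0})$. By \eqref{eq:test}, $n_\chi\in\mathcal T^\perp$ and $\langle n_\chi,y_{1,\zeta}\rangle=\int\chi\zeta^2$. So $n_\chi\notin\mathcal Z$ unless $\chi=0$, which proves the claim on the codimension.

1. \emph{Oscillating coefficients improve the fit.} Let $\rho\notin\mathcal Z$. In (A) we have $\sum_iy_{i,\zeta}\in\mathcal T$. Hence $\langle\rho^\perp,y\rangle>0$ for some $y=-y_{i,\zeta}$. In (B) we replace $\rho$ by $-\rho$ if necessary, so that $\langle\rho^\perp,y\rangle>0$ for some $y=y_{i,\zeta}$. Fix $s>0$ so small that $\dist(\rho-sy,\mathcal T)<\|\rho^\perp\|$. For smooth $h$ and small $\eps$, Proposition \ref{prop:lam} shows that $\Mm$ contains, respectively,
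\[
u\big[(a_0+\eps h)(I-\eps sa_0^{-1}\zeta^2\ee_i\otimes\ee_i),\,b_0\big],\qquad
u\big[a_0I+\eps s\zeta^2\ee_i\otimes\ee_i,\,b_0+\eps h\big].
\]
These functions equal $U+\eps(sy+y_h)+O(\eps^2)$ in $L^2(Q)$, where $y_h$ ranges over a dense subset of $\mathcal T$ as $h$ varies. So there is $\eta>0$ such that, for $w=U+\eps\rho$ and all small $\eps$,
\[
\dist(w,\Mm)\leq(\|\rho^\perp\|-2\eta)\,\eps .
\]
By Proposition \ref{prop:berk}, the posterior concentrates on the $F$ with $\|w-\G(F)\|\leq(\|\rho^\perp\|-\eta)\eps$. Put $e=\G(F)-U$ and $n=\rho^\perp/\|\rho^\perp\|$. For such $F$,
\begin{align}\label{eq:normalpart}
\langle n,e\rangle\geq\eta\eps,\qquad\|e\|\leq2\|\rho\|\eps .
\end{align}

2. \emph{Nearby coefficients cannot achieve this.} Let $p$ solve $L_0^*p=n$, $p(T)=0$. Then $p\in L^2H^2$. Since $q>d$, we have $\nabla p\in L^2(0,T;L^{q'})$ with $1/q+1/q'=1/2$.

In (A), $L_0e=\dv((a-a_0)\nabla U)+\dv((a-a_0)\nabla e)$. The first term does not contribute to $\langle n,e\rangle=\langle p,L_0e\rangle$, because $n\perp\mathcal T$. The energy estimate for $L_{aI,b_0}e=\dv((a-a_0)\nabla U)$ uses only $a\geq f_{\min}$ and gives $\|\nabla e\|\lesssim\|a-a_0\|_{L^2}$. Thus
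\[
\langle n,e\rangle=-\iint(a-a_0)\nabla e\cdot\nabla p\lesssim\|a-a_0\|_{L^q}\|\nabla e\|\lesssim\|a-a_0\|_{L^q}^2 .
\]
In (B), $L_0e=-(b-b_0)\cdot\nabla U-(b-b_0)\cdot\nabla e$. Again the first term does not contribute, and $\dv(b-b_0)=0$. Thus
\[
\langle n,e\rangle=\iint e\,(b-b_0)\cdot\nabla p\lesssim\|b-b_0\|_{L^q}\|e\| .
\]
Comparison with \eqref{eq:normalpart} proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
In both examples the perturbed solution tends to $U$ in $C^4(\overline Q)$ as $\eps\to0$. The constants below are therefore independent of small $\eps$.

(A) Let $A=a_0(I-\eps\ee_1\otimes\ee_1)$. By Proposition \ref{prop:lam}, $w\in\Mm$. By Proposition \ref{prop:berk}, it suffices to show that $\|u[aI,b_0]-w\|$ is bounded away from zero over the $C^2$ functions $a>f_{\min}$ with $\|a-g\|_{L^2}\leq c\sqrt\eps$. Suppose instead that $e_n=u[a_nI,b_0]-w\to0$ in $L^2(Q)$ for a sequence of such functions. We have
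\begin{align}\label{eq:en}
L_{a_nI,b_0}\,e_n=\dv\big((a_nI-A)\nabla w\big),\qquad e_n(0)=0 .
\end{align}
Testing with $e_n$ gives $f_{\min}\|\nabla e_n\|^2\leq|\iint(a_nI-A)\nabla w\cdot\nabla e_n|$. So $\nabla e_n$ is bounded in $L^2(Q)$, and hence converges weakly to zero. In the last integral we may then replace $a_nI-A$ by $(a_n-g)I$, at a cost $o(1)$. It follows that $\limsup\|\nabla e_n\|\leq Cc\sqrt\eps$.

Now test \eqref{eq:en} with $p=p_{w,\Theta_0}$. By \eqref{eq:test} and the weak convergence,
\[
\eps\int a_0=\iint a_n\nabla e_n\cdot\nabla p+o(1)=\iint(a_n-g)\nabla e_n\cdot\nabla p+o(1)\leq Cc^2\eps+o(1).
\]
The constant $C$ does not depend on $g$ or $c$. For small $c$ this is a contradiction.

(B) For divergence-free $b$, the function $e=u[a_0I,b]-w_\eps$ satisfies
\[
L_{a_0I,b}\,e=-\eps\Delta w_\eps-(b-b_0)\cdot\nabla w_\eps .
\]
Testing with $p=p_{w_\eps,I}$ and using \eqref{eq:test} gives
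\[
\eps d=|\langle e,L_{a_0I,b}^*\,p\rangle|\leq C(1+\|b\|_{L^2})\|e\| .
\]
By Proposition \ref{prop:lam}, $w_\eps\in\Mm$. If $\|w-w_\eps\|\leq\eta\eps$, Proposition \ref{prop:berk} shows that $\|e\|\leq3\eta\eps$ with posterior probability tending to one. On that event $1+\|b\|_{L^2}\geq c/\eta$. When $w=w_\eps$ this applies to every $\eta>0$.
\end{proof}

\subsection{Proofs of the Propositions}\label{sec:props}

Let $f_*$ be as in Proposition \ref{prop:curv} and $0\leq f\in L^\infty$. Put
\[
u_*=u_{f_*},\qquad h=f-f_*,\qquad\beta=2\nabla\log u_*,\qquad z=1-u_f/u_* .
\]
The function $u_*$ is bounded below, and $u_*$ and $\partial_tu_*$ are bounded in $C([0,T];C^2)$. Hence $\|z\|\simeq\|u_f-u_*\|$, and $\beta$ and $\beta_t$ are bounded in $C([0,T];C^1)$. A direct calculation gives
\begin{align}\label{eq:z}
z_t-\Delta z-\beta\cdot\nabla z=h(1-z),\qquad z(0)=0 .
\end{align}
Since $u_0$ is in the domain of $S_f$, we have $z\in C([0,T];H^2)$, $z_t\in C([0,T];L^2)\cap L^2H^1$ and $z_{tt}\in L^2H^{-1}$. This justifies the calculations below. The next lemma controls time derivatives of $z$ by $z$ itself, with no dependence on $f$.

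\begin{lemma}\label{lem:time}
With a constant depending only on $B,u_0,T,d,\alpha$,
\[
\|(S_f+1)^{-1}h\|_{L^2}^2+\int_0^T\big(t\|z_t\|_{L^2}^2+t^2\|z_t\|_{H^1}^2\big)\,dt\lesssim\|z\|^2 .
\]
\end{lemma}

\begin{proof}
Put $S=S_f+1\geq1$. Let $\Vv$ be $H^1$ with the norm $\|S^{1/2}y\|_{L^2}$, and let $\Vv'$ be its dual. Because $f\geq0$, we have $\|y\|_{H^1}\leq\|y\|_\Vv$ and $\|y\|_{\Vv'}\leq\|y\|_{H^{-1}}$. Equation \eqref{eq:z} reads
\[
z'+Sz=h+\Bb(t)z,\qquad\Bb(t)y=\beta\cdot\nabla y+(f_*+1)y .
\]
Uniformly in $f$ and $t$,
\[
\|\Bb(t)y\|_{\Vv'}+\|\Bb'(t)y\|_{\Vv'}\lesssim\|y\|_{L^2}.
\]

Write $z=z_1+z_2$, where $k=S^{-1}h$ and $z_1=(1-e^{-tS})k$. Then $z_2'+Sz_2=\Bb z$ and $z_2(0)=0$. The energy estimate gives
\begin{align}\label{eq:z2}
\|z_2(t)\|_{L^2}^2+\int_0^t\big(\|z_2\|_\Vv^2+\|z_2'\|_{\Vv'}^2\big)\lesssim\int_0^t\|z\|_{L^2}^2 .
\end{align}
In particular $\|z_1\|\lesssim\|z\|$. Since $S\geq1$, we have $\|z_1(t)\|_{L^2}\geq(1-e^{-t})\|k\|_{L^2}$. Hence $\|k\|_{L^2}\lesssim\|z\|$, which is the first claim. It follows that $\sup_t\|z(t)\|_{L^2}\lesssim\|z\|$, so the right side of \eqref{eq:z2} is at most $Ct\|z\|^2$.

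The spectral theorem gives $t\|z_1'(t)\|_{L^2}\leq\|k\|_{L^2}$ and
\[
\int_0^\infty t\|z_1'\|_{L^2}^2\,dt=\int_0^\infty t^2\|z_1'\|_\Vv^2\,dt=\tfrac14\|k\|_{L^2}^2 .
\]
This settles the contribution of $z_1$. The function $y=tz_2'$ vanishes at $t=0$ and solves
\[
y'+Sy=\Bb y+G,\qquad G=z_2'+t\Bb'z+\Bb(tz_1').
\]
The bounds already obtained show that $\int_0^t\|G\|_{\Vv'}^2\lesssim t\|z\|^2$. By the energy estimate and Gronwall's inequality,
\[
\|y(t)\|_{L^2}^2+\int_0^t\|y\|_\Vv^2\lesssim t\|z\|^2 .
\]
Since $t\|z_2'\|_{L^2}^2=\|y\|_{L^2}^2/t$ and $t\|z_2'\|_{H^1}\leq\|y\|_\Vv$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curv}]
Put $p=V_{f_*}^*r$, $q=pu_*$ and $\Psi(t)=\int_0^tq$. Then $q(T)=0$ and $\Psi(0)=0$. The hypothesis on $r$ says that $\Psi(T)=0$. The equations for $p$ and $u_*$ give
\begin{align}\label{eq:q}
-q_t-\Delta q+\dv(\beta q)=u_*r .
\end{align}
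By \eqref{eq:iso}, $\sup_t\|q(t)\|_{C^2}\lesssim\|r\|_\X$. Hence $\|\Psi(t)\|_{C^2}\lesssim t\|r\|_\X$.

Let $g=h(1-z)$. We have $(\partial_t+S_{f_*})(u_f-u_*)=-hu_f=-u_*g$, and so
\[
\langle r,u_f-u_*\rangle=-\iint qg=\iint\Psi g_t .
\]
Because $h$ does not depend on time, $g_t=-hz_t$. This implies the key identity
\[
g_t=zg_t-z_tg .
\]
By \eqref{eq:z}, $g$ is also a linear expression in $z$ that does not involve $h$. The right side of the identity is therefore quadratic in $z$. We substitute it, integrate by parts in time, and use \eqref{eq:z} to obtain
\[
\langle r,u_f-u_*\rangle=-\iint(qz+2\Psi z_t)\,(z_t-\Delta z-\beta\cdot\nabla z).
\]
We treat the three terms of the second factor in turn. As $z(0)=0$ and $q(T)=0$,
\begin{align*}
-\iint(qz+2\Psi z_t)\,z_t&=\frac12\iint q_tz^2-2\iint\Psi z_t^2,\\
\iint(qz+2\Psi z_t)\,\Delta z&=-\iint\partial_t\big(\Psi|\nabla z|^2\big)+\frac12\iint z^2\Delta q-2\iint z_t\nabla\Psi\cdot\nabla z,\\
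\iint(qz+2\Psi z_t)\,\beta\cdot\nabla z&=-\frac12\iint z^2\dv(\beta q)+2\iint\Psi z_t\,\beta\cdot\nabla z .
\end{align*}
The term containing $|\nabla z|^2$ is the only one that could not be bounded by $\|z\|^2$. It vanishes because $\Psi(0)=\Psi(T)=0$. Adding the three lines and using \eqref{eq:q}, we arrive at
\[
\langle r,u_f-u_*\rangle=-\frac12\iint u_*r\,z^2-2\iint\Psi z_t^2+2\iint z\,\dv\big(z_t(\nabla\Psi-\Psi\beta)\big).
\]
The modulus of the right side is at most
\[
C\|r\|_\X\int_0^T\big(\|z\|_{L^2}^2+t\|z_t\|_{L^2}^2+t\|z\|_{L^2}\|z_t\|_{H^1}\big)\,dt .
\]
By Lemma \ref{lem:time} this is at most $C\|r\|_\X\|z\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
With $k=(S_f+1)^{-1}h$ we have $h=(1-\Delta)k+fk$. So \eqref{eq:stab} follows from Lemma \ref{lem:time}.

For \eqref{eq:fwd}, let $\|\zeta\|=1$, $p=V_{f_1}^*\zeta$ and $u=u_{f_2}$. Then
\[
\langle\zeta,u_{f_1}-u_{f_2}\rangle=-\int(f_1-f_2)\av(pu).
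\]
The spectral theorem gives $\|p\|+\|\nabla p\|+\|S_{f_1}p\|\lesssim1$, and hence $\|\Delta p\|\lesssim1+\|f_1\|_\infty$. The maximum principle gives $\|u\|_\infty\lesssim1$ and $\|u_t\|_\infty\leq\|S_{f_2}u_0\|_\infty$. Hence $\|\nabla u\|_\infty\lesssim\|\Delta u\|_\infty\lesssim1+\|f_2\|_\infty$. By the product rule, $\|(1-\Delta)(pu)\|\lesssim1+\|f_1\|_\infty+\|f_2\|_\infty$. This proves \eqref{eq:fwd}.

Finally, $\Phi\circ F_1-\Phi\circ F_2=m\,(F_1-F_2)$, where $m=\int_0^1\Phi'(sF_1+(1-s)F_2)\,ds$. We have $\|m\|_{C^2}\lesssim(1+\|F_1\|_{C^2}+\|F_2\|_{C^2})^2$ and $\|\Phi\circ F_i\|_\infty\lesssim1+\|F_i\|_\infty$. Multiplication by $m$ has norm at most $C\|m\|_{C^2}$ on $H^{-2}$, and \eqref{eq:fwdF} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
The implicit function theorem does not apply directly to $E$. Its linearisation at a smooth exact solution gains four derivatives, while $E(f,w)$ is in general only two derivatives smoother than $f$. We remove this loss by a normalisation. For $f\in H^\alpha$ near $f_0$ let $\varphi=S_f^{-1}1\in H^{\alpha+2}$. This function depends smoothly on $f$, and $\varphi\geq1/\|f\|_\infty$ by the maximum principle. Define
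\[
R_f(r)=S_f\big(\varphi^{-1}\av(u_fV_f^*r)\big).
\]
Then $E(f,w)=0$ if and only if $R_f(w-u_f)=0$.

1. \emph{Regularity of $R_f$.} Put
\[
|r|_*=\|r\|_{L^2H^{\alpha+1}}+\|r_t\|_{L^2H^\alpha}+\|r(T)\|_{H^{\alpha+1}}\lesssim\|r\|_\X .
\]
We claim that $R_f:\X\to H^{\alpha+2}$ is bounded, depends smoothly on $f$, and satisfies
\begin{align}\label{eq:R}
\big\|R_f(r)-\av(u_fr)/\varphi\big\|_{H^{\alpha+2}}\lesssim|r|_* .
\end{align}
Write $u=u_f$, $p=V_f^*r$, $v=u/\varphi$ and $\pi=p/\varphi$. The function $p_t$ solves the backward equation with source $r_t$ and final value $-r(T)$. So $\|p\|_\X+\|p_t\|_\X\lesssim|r|_*$ by \eqref{eq:iso}. In particular $p(0)=-\int_0^Tp_t\,dt$ has $H^{\alpha+2}$-norm at most $C|r|_*$.

Since $S_f\varphi=1$, every $y$ satisfies
\begin{align}\label{eq:gs}
S_f(\varphi y)=y-\varphi\Delta y-2\nabla\varphi\cdot\nabla y .
\end{align}
Both $S_fu=-u_t$ and $S_fp=r+p_t$ lie in $L^2H^{\alpha+1}$, and $v,\pi\in L^2H^{\alpha+2}$. Solving \eqref{eq:gs} for $\Delta y$ with $y=v$ and $y=\pi$ shows that $v,\pi\in L^2H^{\alpha+3}$. It also shows that they depend smoothly on $f$ in this space, and that $\|\pi\|_{L^2H^{\alpha+3}}\lesssim|r|_*$. Applying \eqref{eq:gs} to $v$, $\pi$ and $v\pi$ gives
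\[
S_f(\varphi v\pi)=vS_fp+\pi S_fu-v\pi-2\varphi\nabla v\cdot\nabla\pi .
\]
We average in time and integrate $\pi S_fu=-\pi u_t$ by parts. The result is
\[
R_f(r)=\av(vr)+\av\big(2vp_t-v\pi-2\varphi\nabla v\cdot\nabla\pi\big)+T^{-1}u_0\,\pi(0).
\]
As $H^{\alpha+2}$ is an algebra, the claim follows.

2. \emph{The linearisation.} By Step 1, the map $(f,w)\mapsto R_f(w-u_f)$ is smooth from a neighbourhood of $(f_0,u_{f_0})$ in $H^\alpha\times\X$ to $H^{\alpha+2}$. It vanishes at $(f_0,u_{f_0})$. Now write $u=u_{f_0}$. The derivative in $f$ at this point is $h\mapsto R_{f_0}(y)$, where $y=V_{f_0}(hu)$.

Put $k=S_{f_0}^{-1}h\in H^{\alpha+2}$ and $\tilde y=y-uk$. Then
\[
\tilde y_t+S_{f_0}\tilde y=f_0uk+2\nabla u\cdot\nabla k,\qquad\tilde y(0)=-u_0k .
\]
By \eqref{eq:iso}, $\|\tilde y\|_\X\lesssim\|k\|_{H^{\alpha+1}}$. Also $|uk|_*\lesssim\|k\|_{H^{\alpha+1}}$. So \eqref{eq:R} gives
\[
\big\|R_{f_0}(y)-k\av(u^2)/\varphi\big\|_{H^{\alpha+2}}\lesssim\|k\|_{H^{\alpha+1}} .
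\]
The multiplier $\av(u^2)/\varphi$ is positive and lies in $H^{\alpha+2}$. The derivative is therefore a compact perturbation of an isomorphism $H^\alpha\to H^{\alpha+2}$.

It is also injective. Indeed, $R_{f_0}(y)=0$ implies $\|y\|^2=\int h\av(uV_{f_0}^*y)=0$, and then $hu=0$ and $h=0$. So the derivative is invertible. The implicit function theorem gives $f_*$, with $\|f_*-f_0\|_{H^\alpha}\lesssim\eps$.

3. For small $\eps$ the derivative at $(f_*,w)$ is still invertible. Since $E(f_*,w)=0$, it is the map $k\mapsto S_{f_*}(\partial_fE(f_*,w)[k]/\varphi)$, with $\varphi=S_{f_*}^{-1}1$. If $f_*\in H^{\alpha+2}$, then $\varphi\in H^{\alpha+4}$ and $S_{f_*}(\psi/\varphi)\in H^{\alpha+2}$. The unique preimage of this function is the required $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lik}]
Suppose that $|X|\leq(1+|W_1|)\gamma(Z_1)$ with $\gamma$ bounded. From $e^x\leq1+x+x^2e^{|x|}$ and the assumption on the noise we get
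\begin{align}\label{eq:mgf}
\E e^{\lambda(X-\E X)}\leq\exp(C\lambda^2\|\gamma\|^2),\qquad|\lambda|\leq2,
\end{align}
where $C$ depends only on the noise and on a bound for $\|\gamma\|_\infty$. The summands of $\ell_N(u)-\ell_N(\bar u)$ are $\sigma^{-2}(u-\bar u)(Z_i)\,(Y_i-\frac12(u+\bar u)(Z_i))$. So (i) follows with $\gamma=C|u-\bar u|$.

For (ii), let $\bar\xi$ be the average of $\xi(\G(F),\bar u)$ under the prior conditioned on $B$. Jensen's inequality gives $I_{\bar u}(B)\geq\Pi_N(B)e^{-Nx+\bar\xi}$. By (i), $\E\bar\xi^{\,2}\leq2C_0NR^2$. Now apply Chebyshev's inequality.

For (iii), put $m=NR^2$ and $c=\min\{\kappa^2/(8C_0),(\kappa/C_0)^{1/2}\}\leq\kappa$. By (i),
\[
\E I_{\bar u}(B_0)\leq\Pi_N(B_0)\,e^{-4\kappa m+C_0m}\leq e^{-4\kappa m}.
\]
Choose $u_l\in\G(B_l)$ for each nonempty $B_l$, $l\geq1$. Let $\Omega$ be the event that $\xi(u_l,\bar u)\leq\kappa m$ for all these $l$. By (i) with $\lambda=\kappa/(2C_0)$, we have $P(\Omega^c)\leq ne^{-\kappa^2m/(4C_0)}\leq e^{-cm}$. On $\Omega$, the integrand on $B_l$ is at most $\exp(-3\kappa m+\xi(\G(F),u_l))$. Using (i) once more,
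\[
\E\,1_\Omega I_{\bar u}(B\setminus B_0)\leq e^{-3\kappa m+C_0c^2m}\leq e^{-2\kappa m}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:berk}]
In both problems the energy estimate bounds $\|\nabla\G(F)\|$ uniformly in $F$. Applied to a difference of solutions, it then gives
\begin{align}\label{eq:suplip}
\|\G(F_1)-\G(F_2)\|\lesssim\|F_1-F_2\|_\infty .
\end{align}
Choose a smooth $F_1$ such that $\bar u=\G(F_1)$ satisfies $\|w-\bar u\|\leq\dist(w,\Mm)+\eta/2$. Let $B$ be the complement of the event in the statement, and $R=2\|u_0\|_\infty$. For some $\kappa\in(0,C_0]$ we have $\Dd(\G(F))-\Dd(\bar u)\geq4\kappa R^2$ on $B$.

For every fixed $\delta>0$,
\[
\Pi_N(\|F-F_1\|_\infty\leq\delta)\geq e^{-\|F_1\|_{H^\alpha}^2/(2\tau_N^2)}\Pr(\|F'\|_\infty\leq\delta)=e^{-o(N)} .
\]
If $\delta$ is small, \eqref{eq:suplip} and Proposition \ref{prop:lik}(ii) with $x=\kappa R^2/4$ give $I_{\bar u}\geq e^{-\kappa NR^2/2-o(N)}$ with probability tending to one.

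Next consider the set of sums $F^{(1)}+F^{(2)}$ with $\|F^{(1)}\|_\infty\leq\delta$ and $\|F^{(2)}\|_{H^\alpha}\leq M\sqrt N$. By Borell's inequality and $\tau_N\leq1$, its complement has prior mass at most $e^{-M^2N/4}$ for large $N$. The set can be covered by $\exp(C(M\sqrt N/\delta)^{d/\alpha})=e^{o(N)}$ uniform balls of radius $2\delta$. For large $M$ and small $\delta$, \eqref{eq:suplip} and Proposition \ref{prop:lik}(iii) give $I_{\bar u}(B)\leq e^{-\kappa NR^2}$ with probability tending to one. Hence $I_{\bar u}(B)/I_{\bar u}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lam}]
We use the classical homogenisation theorem for layered media \cite{BLP,MT}. Let $B(x,y)$ be a smooth matrix field, $1$-periodic in $y\in\R$, with positive definite symmetric part. Let $b$ be smooth. As the integer $k$ tends to infinity,
\[
u[B(x,kx_j),b]\to u[\bar B,b]\quad\text{in }L^2(Q).
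\]
Here $\bar B(x)\xi$ is the mean over $y$ of $B(x,y)(\xi+\vartheta(y)\ee_j)$, where $\vartheta$ is the function of mean zero that makes the $j$-th component of this vector independent of $y$.

(A) Take $j=i$ and $B=a(x)(1+m(x)\cos2\pi y)I$, with $m=\chi\sqrt{2-\chi^2}$. Then $B(x,kx_i)$ is an admissible smooth scalar diffusivity. The matrix $\bar B$ is diagonal. Its $i$-th entry is the harmonic mean $a\sqrt{1-m^2}=a(1-\chi^2)$, and its other entries equal the arithmetic mean $a$.

(B) We add the terms $\chi_i^2\ee_i\otimes\ee_i$ one at a time. Suppose that $A$ is a smooth positive diagonal field such that $u[A,b]\in\Mm$ for all smooth divergence-free $b$. This holds for $A=a_0I$. Choose $j\neq i$ and put
\[
B=A(x)+m(x,y)(\ee_i\otimes\ee_j-\ee_j\otimes\ee_i),\qquad m=\sqrt{2A_{jj}}\,\chi_i\cos2\pi y .
\]
For a smooth antisymmetric field $H$ we have $\dv(H\nabla u)=b_H\cdot\nabla u$, where the field $(b_H)_l=\sum_n\partial_nH_{nl}$ is divergence-free. Hence $u[B(x,kx_j),b]\in\Mm$ for all $k$. In the formula for $\bar B$ we have $\vartheta=m\xi_i/A_{jj}$, which gives $\bar B=A+\chi_i^2\ee_i\otimes\ee_i$. Since $\Mm$ is closed, the induction step follows.
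\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:well}]
By Condition \ref{con:jet} and compactness, $\av(\mathbf j_U\mathbf j_U^\top)$ is uniformly positive definite on $\T^d$. Therefore
\begin{align*}
\|a-a_0\|_{L^2}&\lesssim\|\dv((a-a_0)\nabla U)\|=\|L_{aI,b_0}(u[aI,b_0]-U)\|,\\
\|b-b_0\|_{L^2}&\lesssim\|(b-b_0)\cdot\nabla U\|=\|L_{a_0I,b}(u[a_0I,b]-U)\| .
\end{align*}
This proves the stability estimates.

Let $F_0$ be the smooth parameter with $\G(F_0)=U$, and let $\tau_N=N^{-1/4}$. The ball $\|F-F_0\|_\infty\leq N^{-1/4}$ has prior mass at least $e^{-C\sqrt N}$. By \eqref{eq:suplip} and Proposition \ref{prop:lik}(ii), $I_U\geq e^{-C'\sqrt N}$ with probability tending to one. The likelihood ratio now has mean one, and $\Pi_N(\|F\|_{C^2}>M)\leq e^{-cM^2\sqrt N}$ for large $M$. So the posterior concentrates on a ball of $C^2$, which is relatively compact in $C^1$. On its closure $\G$ is continuous and takes the value $U$ only at $F_0$. Proposition \ref{prop:berk} with $w=U$ now gives consistency in $C^1$.
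\end{proof}

\end{document}
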